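# A lower bound on the μSR line shape of a hard superconductor for any arrangement of the vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The μSR response of the mixed state is usually computed for an ideal vortex lattice. We remove this hypothesis in the London model. For any arrangement of straight vortices, any induction and any penetration length, we prove that the average of every convex function of the local field is at least its value for the circular Wigner–Seitz cell. This bounds the whole line shape and gives bounds on the penetration length which need no model of the disorder. For a nearly symmetric line they are much stronger than the bound given by the variance. The triangular lattice comes close to equality: its variance exceeds that of the circular cell by 0.45% in the usual London regime. The result is extended to smeared, moving and wandering vortices.

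**Contents**

1. Introduction
2. The field distribution in the mixed state
3. The narrowest line for straight vortices
4. Beyond straight London vortices
5. Summary and perspectives

Appendix A. Screening of the vortices by a bounded density
Appendix B. Derivation of the main inequality
Appendix C. The distribution of the circular cell
Appendix D. The distribution for smeared vortices

## 1. Introduction

A transverse field μSR experiment in a type II superconductor records the distribution $D(B)$ of the field created by the vortices. The theory needed to extract the penetration length is set out in appendix D of the review by Dalmas de Réotier and Yaouanc 1997. In the London limit it gives the standard deviation

$$\Delta_v=0.06092\,\frac{\Phi_0}{\lambda_x\lambda_y}\tag{1}$$

(Barford and Gunn 1988), where $\Phi_0$ is the flux quantum. That treatment assumes an ideal lattice and leaves out pinning and the glassy and liquid states. The same review shows how far measured lines can depart from the ideal shape.

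Disorder has since been treated case by case. Small random displacements of straight vortices amount approximately to a Gaussian convolution (Brandt 1988), which is the usual correction in data analysis (Sonier 2007, Maisuradze *et al* 2009). Sheared lattices and vacancies have been computed numerically (Brandt 2009), and the low moments of a frozen liquid have been estimated (Menon *et al* 1999). These works suggest that in-plane disorder broadens the line, whereas misalignment along the field narrows it (Brandt 1991, Harshman *et al* 1993).

The best general statement known to us concerns the variance alone. A recent preprint (OpenAI 2026) proves that, at given density, the triangular lattice minimizes the energy of every pair potential which is completely monotone in the squared distance. The London variance is a sum of this type, with kernel proportional to $rK_1(r/\lambda)$. Hence the triangular lattice has the smallest variance. The other features of the line, such as its low-field edge or the weight of its tail, are not sums over pairs and are not controlled in this way.

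In this paper we bound all convex averages of the field at once, for an arbitrary arrangement of the vortices. The derivation is analytical and does not use the result just quoted.

Two of our ingredients are old. The circular cell is a classical approximation to the vortex lattice (Ihle 1971, Pogosov *et al* 2001, Brandt 2003), and it gives a lower bound on the energy of the one-component plasma (Lieb and Narnhofer 1975, Sari and Merlini 1976). The screening of point sources by a bounded density is known as partial balayage (Sakai 1982, Gustafsson and Sakai 1994). It has been used for aggregation models (Levine and Peres 2010) and for the Laughlin state (Lieb *et al* 2019). Lower bounds on norms of unscreened Green potentials, with geometry-dependent constants, are given by Hedenmalm and Xie 2026. To our knowledge, the comparison of the full distribution with that of the circular cell is new.

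Section 2 defines the distributions and the sense in which they are compared. Section 3 states the main inequality and its consequences for the penetration length. Section 4 deals with smeared and wandering vortices and with the vicinity of the upper critical field. We conclude in section 5. The proofs are given in four appendices.

## 2. The field distribution in the mixed state

### 2.1. An arbitrary arrangement of vortices

We take straight vortices along a principal axis $z$ of the penetration-length tensor. An area-preserving stretch of the $(x,y)$ plane makes the London equation isotropic, with $\lambda^2=\lambda_x\lambda_y$, and leaves $D(B)$ unchanged. For vortices at the points $\mathbf r_j$ the field is then

$$B(\mathbf r)=\frac{\Phi_0}{2\pi\lambda^2}\sum_jK_0\!\left(\frac{|\mathbf r-\mathbf r_j|}{\lambda}\right).\tag{2}$$

Here and below $I_\nu$ and $K_\nu$ are the modified Bessel functions.

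Our only hypothesis is that a density exists: the number of vortices in the square $Q_L=[-L,L)^2$, divided by $4L^2$, tends to a limit $n>0$. Vortices may cluster, coincide or leave large voids. The mean induction is $\bar B=n\Phi_0$.

We write $\langle\langle\cdots\rangle\rangle$ for the lower limit, as $L\to\infty$, of the spatial average over $Q_L$. For a periodic arrangement, with any number of vortices per period, this is the ordinary average. Whenever we speak of $D(B)$ itself, we assume that the limiting distribution exists and has mean $\bar B$. This is automatic in the periodic case.

### 2.2. The circular cell

Let $R$ be defined by $n\pi R^2=1$, and set

$$x=\frac R\lambda,\qquad B_*=\frac{\Phi_0}{4\pi\lambda^2}.$$

The field of one vortex at the centre of a disk of radius $R$, with zero slope at the rim, is

$$B_c(r)=2B_*\left[K_0(r/\lambda)+\frac{K_1(x)}{I_1(x)}\,I_0(r/\lambda)\right],\qquad 0<r\le R.\tag{3}$$

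The average over this disk is written $\langle\cdots\rangle_c$. We have $\langle B_c\rangle_c=\bar B$.

Most experiments are done with $x\ll1$, which we call the dense limit. Then (see appendix C)

$$\frac{B_c-\bar B}{B_*}=s-\ln s-\frac32+O(x^2),\tag{4}$$

where $s=r^2/R^2$ is uniformly distributed between 0 and 1.

### 2.3. The comparison of two lines

Of two distributions with the same mean, the first is said to be broader in the *convex order* if it gives an average at least as large to every convex function $F(B)$. It is enough to test the functions $(B-\theta)_+=\max(B-\theta,0)$ for all thresholds $\theta$; see appendix B.4.

The order has a direct meaning for the muon signal. With $P(t)=\int D(B)\exp(i\gamma_\mu Bt)\,dB$, Fubini's theorem gives

$$\int_0^\infty\frac{1-\mathrm{Re}\left[e^{-i\gamma_\mu\theta t}P(t)\right]}{t^2}\,dt=\frac{\pi\gamma_\mu}{2}\int|B-\theta|\,D(B)\,dB.\tag{5}$$

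Since $|B-\theta|=2(B-\theta)_+-(B-\theta)$, a line is broader if and only if this integrated depolarization is at least as large in every rotating frame.

A convenient measure of the width is the mean field $B_s$ seen by the fraction $s$ of the muons which precess fastest:

$$B_s=\inf_\theta\left[\theta+\frac1s\int(B-\theta)_+\,D(B)\,dB\right].\tag{6}$$

This formula shows that $B_s$ increases with the convex order, for each $0<s<1$.

## 3. The narrowest line for straight vortices

### 3.1. The main inequality

Our main result, proved in appendices A and B, is the following.

*For every $\lambda>0$, every arrangement of vortices with density $n$, and every convex function $F$ on $(0,\infty)$,*

$$\boxed{\;\langle\langle F(B)\rangle\rangle\ \ge\ \langle F(B_c)\rangle_c\;}\tag{7}$$

*where $B$ is given by (2) and $B_c$ by (3).*

The right-hand side depends only on $\lambda$ and $\bar B$. The circular cell is therefore a bound for all arrangements, as well as an approximation to the ideal one. By Jensen's inequality, (7) remains true if an independent random field of zero mean, such as a nuclear dipolar field, is added to $B$.

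The idea of the proof is as follows. For the circular cell, the region where the field exceeds a threshold is a disk. For a general arrangement, disks centred on the vortices overlap. We therefore integrate the field over the region obtained by letting the overlapping parts spread outwards. The effect of the overlaps is contained in a single function, a lost area, which we show to be positive and monotone. These two properties imply that the overlaps can only increase the result.

### 3.2. Bounds on the penetration length

Let $B_{\min}$ be the infimum of the field. Taking $F=(\theta-B)_+$ with $\theta$ just above $B_c(R)$, taking $F=(B-\bar B)^2$, and using (6), we obtain three bounds valid at any induction:

$$B_{\min}\le\bar B\,\frac{x}{2I_1(x)},\tag{8}$$

$$\Delta_v^2\ge\Delta_c^2=\bar BB_*-\bar B^2\left[1-\frac{x^2}{4I_1^2(x)}\right],\tag{9}$$

$$B_s\ge\frac{\bar B}{s}\left[1-yK_1(y)+yI_1(y)\frac{K_1(x)}{I_1(x)}\right],\qquad y=x\sqrt s.\tag{10}$$

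The cell averages are computed in appendix C. Table 1 gives their dense limits. The corrections are of relative order $x^2$ and do not depend on the arrangement.

**Table 1.** Measures of the line width in the dense limit.

| Quantity | Lower bound for any arrangement | Triangular lattice |
|---|---|---|
| $\Delta_v^2/B_*^2$ | $7/12=0.58333$ | $0.58598$ |
| $(\bar B-B_{\min})/B_*$ | $1/2$ | $\frac12\ln3=0.549$ |
| $\langle\langle\lvert B-\bar B\rvert\rangle\rangle/B_*$ | $0.512$ | |
| $(B_s-\bar B)/B_*$ | $\ln(1/s)-(1-s)/2$ | |

Since $B_*\propto\lambda^{-2}$, each row turns a measured quantity into a lower bound on $\lambda$, i.e. an upper bound on the superfluid density. The first row reads $\Delta_v\ge0.06078\,\Phi_0/\lambda^2$. It is slightly weaker than the sharp variance bound recalled in section 1. The other rows do not follow from that bound, and they can be much more restrictive.

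As an example, consider a line which disorder has made nearly symmetric. Suppose that its upper 5% has the mean expected for a Gaussian, $B_{0.05}-\bar B=2.063\,\Delta_v$. The sharp variance bound gives $B_*\le1.306\,\Delta_v$. The last row of table 1 gives $2.521\,B_*\le2.063\,\Delta_v$, that is

$$B_*\le0.818\,\Delta_v .$$

If the vortices are straight and static, the penetration length is then at least 26% larger than the value deduced from (1), whatever the nature of the disorder.

### 3.3. Comparison with the triangular lattice

Disks do not tile the plane, so one does not expect equality in (7). However, very little is lost. We use the index $t$ for the triangular lattice.

Let $F$ be convex with $F''\le K$. Then $KB^2/2-F$ is also convex. Applying (7) to this function for the triangular lattice gives

$$0\le\langle\langle F\rangle\rangle_t-\langle F\rangle_c\le\frac K2\left(\Delta_t^2-\Delta_c^2\right).\tag{11}$$

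In the dense limit the last term is $0.00132\,KB_*^2$. No bound valid for all arrangements can exceed ours by more than this amount. Combining (7) and (11), we also have for every arrangement

$$\langle\langle F(B)\rangle\rangle\ge\langle\langle F\rangle\rangle_t-\frac K2\left(\Delta_t^2-\Delta_c^2\right).\tag{12}$$

Thus the triangular lattice nearly minimizes every smooth convex measure of the width.

Inequality (7) also explains why disorder can be described as a smearing of the ideal line. If a distribution of finite mean is broader than another in the convex order, they can be realized by random variables $Y$ and $X$, respectively, such that the mean of $Y$ at given $X$ is $X$ (Strassen 1965). Hence, for any arrangement with finite variance, the field is distributed as

$$B=B_c+\eta,\qquad \mathrm E(\eta\,|\,B_c)=0,\qquad \mathrm E(\eta^2)=\Delta_v^2-\Delta_c^2.\tag{13}$$

This is an exact counterpart of the convolution model of Brandt 1988, although $\eta$ need not be Gaussian or independent of $B_c$. A variance close to $\Delta_c^2$ therefore forces the whole line to be close to that of the cell. For the triangular lattice the root mean square of $\eta$ is $0.051\,B_*$.

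## 4. Beyond straight London vortices

### 4.1. Cores, motion and wandering

We now replace the point source at $\mathbf r_j$ by a probability distribution $c_j$ of displacements $\mathbf u$. We suppose that each $c_j$ is invariant under rotations and that

$$\int I_0(u/\lambda)\,dc_j(\mathbf u)\le M\qquad\text{for all }j,\tag{14}$$

with $M>1$. Let $\tilde B$ be the resulting field. This model covers three situations.

(i) *A cutoff function* which is the Fourier transform of a positive isotropic source. For the Gaussian cutoff $\exp(-\xi^2G^2/2)$ we have $M=\exp(\xi^2/2\lambda^2)$.

(ii) *Fast isotropic motion* of the vortices about fixed points. The muon then sees the time average of the field.

(iii) *Lines or pancake stacks which wander* isotropically about straight lines, in a state statistically homogeneous along the axis $z$ of a uniaxial crystal. The average of $B_z$ along $z$ obeys the two-dimensional London equation with the averaged source. By Jensen's inequality, the distribution of $B_z$ is broader than that of this average.

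In appendix D we prove the following extension of (7).

*For every arrangement of the centres $\mathbf r_j$ with density $n$, and every convex $F$,*

$$\langle\langle F(\tilde B)\rangle\rangle\ge\left\langle F\big(\min(MB_c,B_T)\big)\right\rangle_c,\tag{15}$$

*where the constant $B_T$ is fixed by $\langle\min(MB_c,B_T)\rangle_c=\bar B$.*

The cell profile is thus raised slightly and its top is cut off. The natural measure of the smearing is $\beta=(M-1)\bar B/B_*$. For displacements small compared with $\lambda$ we have $\beta\simeq\max_j\langle u_j^2\rangle/R^2$. For the Gaussian cutoff, $\beta$ is approximately the reduced field $b=2\pi\xi^2n$. In the dense limit at fixed $\beta$,

$$\bar B-B_{\min}\ge B_*\left(\frac12-\beta\right),\qquad B_s-\bar B\ge B_*\left[\ln\frac1s-\frac{1-s}2-\beta\,\frac{1-s}s\right].\tag{16}$$

With $\beta=0.005$, for instance, the 26% of section 3.2 becomes 24%.

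If $\lambda$ is known independently, the argument can be reversed. Within the London model, a line which violates (7) cannot be explained by any static arrangement of straight point vortices. For isotropic displacements, (16) gives the minimum smearing which is required:

$$\beta\ge\frac12-\frac{\bar B-B_{\min}}{B_*}.\tag{17}$$

This test is suited to the narrow lines of $\mathrm{Bi_2Sr_2CaCu_2O_{8+\delta}}$ discussed by Dalmas de Réotier and Yaouanc 1997, because it assumes no order within the layers.

### 4.2. The vicinity of the upper critical field

For a periodic arrangement, let $v$ be the periodic solution with zero mean of

$$-\nabla^2v=4\pi\Big[\sum_j\delta(\mathbf r-\mathbf r_j)-n\Big].$$

As $\lambda\to\infty$, the Fourier series show that $(B-\bar B)/B_*$ tends to $v$ in mean square. It follows from (4) and (7) that $v$ is broader in the convex order than $s-\ln s-3/2$.

Near $B_{c2}$, in the lowest Landau level description, the field has the form $B=B_{\max}-C|\psi|^2$ with a constant $C>0$, and $-\ln|\psi|^2$ equals $v$ up to a constant (see Brandt 2009). The same comparison therefore holds for $-\ln(B_{\max}-B)$ minus its mean. It contains no material parameter. Choosing $F=e^{-v}$, we find that the arithmetic mean of $B_{\max}-B$ exceeds its geometric mean by a factor of at least $e^{3/2}(1-2/e)=1.184$, for any periodic arrangement of the zeros of $\psi$.

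## 5. Summary and perspectives

We have shown that the circular cell bounds the μSR line of any arrangement of straight London vortices from below, in the convex order. The bound holds at every induction. It constrains the edge and the tail of the line as well as its variance, and it is close to the best possible. It gives bounds on the penetration length without a model of the disorder, and a lower bound on the vortex wandering when the penetration length is known.

Two questions remain open. We have not proved that the triangular lattice is itself the narrowest in the convex order; (12) gives this only up to a small explicit error. We also have no result for the nonlinear Ginzburg–Landau equations at intermediate fields, where a superposition of smeared vortices is only an approximation. An extension to that regime would be of practical interest.

## Appendix A. Screening of the vortices by a bounded density

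In the appendices we set $\lambda=\Phi_0=1$, so that $x=R$, and we write $h$ for the field. Let $\mathcal L=1-\nabla^2$ and $g(r)=K_0(r)/2\pi$, so that $\mathcal Lg=\delta$.

Up to appendix B.2 the arrangement is periodic. We work on the torus formed by one period, of area $A$, which carries $N$ vortices. Thus $A=N\pi R^2$. Integrals without limits are over this torus, and $|E|$ is the area of a set $E$. The field $h$ is square integrable and $\int h=N$. It is smooth except at the vortices, where it tends to $+\infty$.

For a periodic function $f$ we write $\Gamma f=g*f$. The operator $\Gamma$ is the inverse of $\mathcal L$. It is symmetric and positive, $\Gamma1=1$, and $\int\Gamma f=\int f$. If $f$ is bounded, $\Gamma f$ is continuous and belongs to the Sobolev space $H^2$.

We shall use the following *minimum principle*. Let $z$ be continuous with values in $(-\infty,+\infty]$ and of class $H^2$ near the set $\{z\le0\}$. If $\mathcal Lz\ge0$ almost everywhere on $\{z<0\}$, then $z\ge0$. Indeed, with $z_-=\max(-z,0)$,

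$$0\le\int z_-\,\mathcal Lz=-\int\left(z_-^2+|\nabla z_-|^2\right),$$

so that $z_-=0$.

### A.1. An isolated vortex

We recall the Wronskian relations

$$I_0(r)K_1(r)+I_1(r)K_0(r)=\frac1r,\qquad\frac{d}{dr}\frac{K_1(r)}{I_1(r)}=-\frac1{rI_1^2(r)}.\tag{A.1}$$

The field in a circular cell of radius $\rho$ is

$$h_\rho(r)=\frac1{2\pi}\left[K_0(r)+\frac{K_1(\rho)}{I_1(\rho)}I_0(r)\right].$$

In particular $h_R=B_c$. By (A.1), the derivative

$$h_\rho'(r)=\frac{I_1(r)}{2\pi}\left[\frac{K_1(\rho)}{I_1(\rho)}-\frac{K_1(r)}{I_1(r)}\right]$$

is negative for $r<\rho$ and vanishes at $r=\rho$. The value at the rim is

$$\sigma=h_\rho(\rho)=\frac1{2\pi\rho I_1(\rho)}.\tag{A.2}$$

This relation defines a decreasing bijection $\sigma\mapsto\rho(\sigma)$ of $(0,\infty)$ onto itself. We put $a(\sigma)=\pi\rho(\sigma)^2$. The value $\sigma_0$ which corresponds to $\rho=R$ is the minimum of $h_R$.

Let $\varphi_\sigma=h_\rho-\sigma$ for $r<\rho(\sigma)$, and $\varphi_\sigma=0$ elsewhere. This function is positive in the open disk and vanishes together with its gradient at the rim. Therefore

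$$\mathcal L\varphi_\sigma=\delta-\sigma\,1_{\{r<\rho(\sigma)\}}.\tag{A.3}$$

In other words, a uniform disk of density $\sigma$ screens the vortex exactly.

### A.2. A periodic arrangement

For $\sigma>0$ we define

$$J(\sigma)=\max_{0\le m\le\sigma}\mathcal Q[m],\qquad\mathcal Q[m]=\int(2hm-m\,\Gamma m).\tag{A.4}$$

The admissible functions $m$ form a weakly compact convex set of $L^2$, and $\mathcal Q$ is continuous and strictly concave. Hence there is a unique maximizer $m_\sigma$. We set

$$w_\sigma=h-\Gamma m_\sigma,\qquad E_\sigma=\{w_\sigma>0\}.$$

The first variation gives $\int(m-m_\sigma)w_\sigma\le0$ for every admissible $m$. Consequently, almost everywhere, $m_\sigma=\sigma$ where $w_\sigma>0$ and $m_\sigma=0$ where $w_\sigma<0$.

Away from the vortices $\mathcal Lw_\sigma=-m_\sigma$, which vanishes on $\{w_\sigma<0\}$. The minimum principle gives $w_\sigma\ge0$.

The first and second derivatives of an $H^2$ function vanish almost everywhere on its zero set (Gilbarg and Trudinger 1983, lemma 7.7, applied twice). Hence $m_\sigma=-\mathcal Lw_\sigma=0$ almost everywhere on $\{w_\sigma=0\}$. We have obtained

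$$w_\sigma\ge0,\qquad m_\sigma=\sigma1_{E_\sigma},\qquad S(\sigma)\equiv\int w_\sigma=N-\sigma|E_\sigma|.\tag{A.5}$$

This is the standard construction of partial balayage, here for the operator $\mathcal L$.

### A.3. The lost area

We compare the joint screening with the screening of each vortex taken alone. Let

$$W_\sigma(\mathbf r)=\sum_j\varphi_\sigma(\mathbf r-\mathbf r_j),$$

where the sum includes all the periodic images. Let $k_\sigma(\mathbf r)$ be the number of vortices at a distance less than $\rho(\sigma)$ from $\mathbf r$. Then $\int k_\sigma=Na(\sigma)$. The singularities of $w_\sigma$ and $W_\sigma$ cancel, and by (A.3) and (A.5)

$$e_\sigma\equiv\frac{w_\sigma-W_\sigma}{\sigma}=\Gamma\left(k_\sigma-1_{E_\sigma}\right).\tag{A.6}$$

*The function $e_\sigma$ is non-negative.* Almost everywhere on $\{e_\sigma<0\}$ we have $W_\sigma>w_\sigma\ge0$, and hence $k_\sigma\ge1$. Thus $\mathcal Le_\sigma=k_\sigma-1_{E_\sigma}\ge0$ on this set, and the minimum principle applies.

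*The function $e_\sigma$ is non-increasing in $\sigma$.* Let $\sigma<\tau$ and $z=e_\sigma-e_\tau$. Where $z<0$ we have $e_\tau>e_\sigma\ge0$. Therefore $w_\tau>0$ and the point belongs to $E_\tau$. Moreover $k_\sigma\ge k_\tau$ everywhere, because $\rho(\sigma)>\rho(\tau)$. It follows that, on $\{z<0\}$,

$$\mathcal Lz=(k_\sigma-k_\tau)+(1-1_{E_\sigma})\ge0 .$$

The minimum principle gives $z\ge0$.

Integrating (A.6), we conclude that the lost area

$$\varepsilon(\sigma)=Na(\sigma)-|E_\sigma|=\int e_\sigma\tag{A.7}$$

is *non-negative and non-increasing*. In terms of it, (A.5) reads

$$S(\sigma)=N\left[1-\sigma a(\sigma)\right]+\sigma\varepsilon(\sigma).\tag{A.8}$$

## Appendix B. Derivation of the main inequality

We first prove that, for a periodic arrangement and any real $\theta$,

$$\int(h-\theta)_+\ge N\int_{r<R}(h_R-\theta)_+\,d^2\mathbf r.\tag{B.1}$$

If $\theta\le\sigma_0$, the right-hand side equals $N-\theta A=\int(h-\theta)$, and (B.1) is evident. We therefore suppose $\theta>\sigma_0$. Let $\rho<R$ be the radius at which $h_R(\rho)=\theta$, and let $\tau>\sigma_0$ be the density associated with this radius by (A.2).

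### B.1. The flux through the screening region

For $\eta>0$ the function $m_\sigma+\eta$ is admissible at the level $\sigma+\eta$. Hence

$$J(\sigma+\eta)\ge\mathcal Q[m_\sigma+\eta]=J(\sigma)+2\eta S(\sigma)-\eta^2A.$$

By (A.8), $S$ is Riemann integrable on $[\sigma_0,\tau]$. We add these inequalities over a uniform subdivision of this interval and let the step tend to zero. We also use the constant trial function $m=\sigma_0$ to bound $J(\sigma_0)$. The result is

$$J(\tau)\ge2N\sigma_0-A\sigma_0^2+2\int_{\sigma_0}^\tau S(\sigma)\,d\sigma.\tag{B.2}$$

On the other hand, by (A.5),

$$J(\tau)=\int m_\tau(h+w_\tau)=\tau\int_{E_\tau}h+\tau S(\tau).$$

Since $(h-\theta)_+\ge(h-\theta)1_{E_\tau}$, we have

$$\int(h-\theta)_+\ge\frac{J(\tau)}\tau-S(\tau)-\theta|E_\tau|.$$

Inserting (A.7), (A.8) and (B.2), we find

$$\int(h-\theta)_+\ge N\left[C(\tau)-\theta a(\tau)\right]+\left\{\frac2\tau\int_{\sigma_0}^\tau\sigma\,\varepsilon(\sigma)\,d\sigma-(\tau-\theta)\,\varepsilon(\tau)\right\},\tag{B.3}$$

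where

$$\tau C(\tau)=2\sigma_0-\pi R^2\sigma_0^2+2\int_{\sigma_0}^\tau\left[1-\sigma a(\sigma)\right]d\sigma-\tau+\tau^2a(\tau).\tag{B.4}$$

All the dependence on the arrangement is in the curly bracket. Because $\varepsilon(\sigma)\ge\varepsilon(\tau)\ge0$ for $\sigma\le\tau$, this bracket is at least

$$\varepsilon(\tau)\left[\frac{\tau^2-\sigma_0^2}\tau-\tau+\theta\right]=\varepsilon(\tau)\left[\theta-\frac{\sigma_0^2}\tau\right]\ge0.\tag{B.5}$$

The last step holds because both $\theta$ and $\tau$ exceed $\sigma_0$.

### B.2. Identification with the circular cell

The flux of $h_R$ through the central disk of radius $\rho$ is

$$f(\rho)=1-\rho K_1(\rho)+\rho I_1(\rho)\frac{K_1(R)}{I_1(R)}.\tag{B.6}$$

We show that $C(\tau)=f(\rho(\tau))$ for all $\tau\ge\sigma_0$. By (A.2),

$$\tau f=\tau+\frac1{2\pi}\left[\frac{K_1(R)}{I_1(R)}-\frac{K_1(\rho)}{I_1(\rho)}\right].$$

At $\tau=\sigma_0$, both $\tau f$ and $\tau C$ equal $\sigma_0$. Their derivatives follow from (A.1) and (B.4):

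$$\frac{d(\tau f)}{d\tau}=1+\frac1{2\pi\rho I_1^2(\rho)}\frac{d\rho}{d\tau},\qquad\frac{d(\tau C)}{d\tau}=1+\tau^2\frac{da}{d\tau}=1+2\pi\rho\,\tau^2\frac{d\rho}{d\tau}.$$

They are equal by (A.2).

Since $h_R$ is decreasing and $h_R(\rho)=\theta$, we obtain

$$C(\tau)-\theta a(\tau)=\int_{r<\rho}(h_R-\theta)\,d^2\mathbf r=\int_{r<R}(h_R-\theta)_+\,d^2\mathbf r.$$

With (B.3) and (B.5), this proves (B.1).

### B.3. Non-periodic arrangements

Let $h_{\rm in}$ be the field of the vortices located in $Q_L$, and let $h^L$ be the field of their periodic repetition. The differences $h-h_{\rm in}$ and $h^L-h_{\rm in}$ are non-negative. The integral of the first over $Q_L$ is the flux sent into $Q_L$ by the outer vortices. The integral of the second is the flux sent out of $Q_L$ by the inner ones.

We fix $0<\eta<1$. The frame between $Q_{(1-\eta)L}$ and $Q_{(1+\eta)L}$ contains $16\eta nL^2+o(L^2)$ vortices, and each contributes at most 1 to these fluxes. Any other vortex is at a distance $d\ge\eta L$ from the boundary of $Q_L$. It contributes at most $dK_1(d)$, which is its flux beyond the distance $d$. This function decays exponentially, while the number of vortices in a square grows only as its area. The total contribution of these other vortices therefore tends to zero.

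Since $\eta$ is arbitrary,

$$\int_{Q_L}|h-h^L|=o(L^2).$$

In particular the average of $h$ over $Q_L$ tends to $n$.

We now apply (B.1) to $h^L$, whose vortex density tends to $n$. The function $(h-\theta)_+$ is 1-Lipschitz in $h$, and the cell average is continuous in the density. Hence

$$\langle\langle(h-\theta)_+\rangle\rangle\ge\langle(h_R-\theta)_+\rangle_c.\tag{B.7}$$

### B.4. General convex functions

A convex function $F$ on $(0,\infty)$ is the increasing limit of functions $F_k$, each of which is the maximum of finitely many of its supporting lines. Each $F_k$ is an affine function plus a finite combination, with positive coefficients, of functions $(h-\theta)_+$.

The average of the affine part converges to its cell value. The lower limit of a sum is at least the sum of the lower limits. Therefore (B.7) gives

$$\langle\langle F(h)\rangle\rangle\ge\langle\langle F_k(h)\rangle\rangle\ge\langle F_k(h_R)\rangle_c .$$

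Monotone convergence as $k\to\infty$ completes the proof of (7).

## Appendix C. The distribution of the circular cell

Equation (8) follows from $B_c(R)=\sigma_0$ and (A.2). Equation (10) follows from (B.6), because the highest fraction $s$ of the cell is the disk of radius $R\sqrt s$.

For the variance, the equation $h_R''+h_R'/r=h_R$ gives

$$\frac d{dr}\left[r^2\left(h_R^2-h_R'^2\right)\right]=2rh_R^2 .$$

We integrate from 0, where $rh_R'\to-1/2\pi$, to $R$, where $h_R'=0$. This gives $\langle h_R^2\rangle_c=\sigma_0^2+n/4\pi$, which is (9).

The series of the Bessel functions give, with Euler's constant $\gamma_E$,

$$K_0(r)=-\left[\ln\frac r2+\gamma_E\right]I_0(r)+O(r^2),\qquad\frac{K_1(R)}{I_1(R)}=\frac2{R^2}+\ln\frac R2+\gamma_E-\frac34+O(R^2).$$

With $I_0(r)=1+r^2/4+O(r^4)$ we obtain (4), uniformly in $r$.

The function $v_c(s)=s-\ln s-3/2$ has mean 0, variance $7/12$ and minimum $-1/2$. Its mean over $(0,s)$ is $\ln(1/s)-(1-s)/2$. It vanishes at $s_1=0.3017$, and its mean absolute value is $2s_1-s_1^2=0.512$.

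For the triangular lattice in the dense limit, the Fourier series gives

$$\frac{\Delta_t^2}{B_*^2}=\frac3{4\pi^2}\sum_{(p,q)\ne(0,0)}\frac1{(p^2+pq+q^2)^2}=0.58598,$$

in agreement with (1).

The minimum of the field of this lattice lies at the centres $\pm\mathbf d$ of the triangles. Adding vortices at these points produces a triangular lattice of density $3n$, whose potential is $v(\mathbf r)+v(\mathbf r-\mathbf d)+v(\mathbf r+\mathbf d)$ in the notation of section 4.2. Near a vortex, $v=-\ln(nr^2)+\mathrm{const}+o(1)$, and the constant is the same for the two lattices by scaling. Hence $2v(\mathbf d)=-\ln3$, which is the value given in table 1.

## Appendix D. The distribution for smeared vortices

By Graf's addition theorem, the average of $K_0(|\mathbf r-\mathbf u|)$ over the direction of $\mathbf u$ is

$$I_0\big(\min(r,u)\big)\,K_0\big(\max(r,u)\big)\le I_0(u)K_0(r).$$

With (14), the profile of each smeared vortex is at most $Mg$. The smeared field $\tilde h$ therefore satisfies

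$$\tilde h\le Mh\tag{D.1}$$

at every point. Each smeared vortex carries unit flux and its profile decays exponentially. As in appendix B.3, the average of $\tilde h$ tends to $n$.

The function $(\theta-Mh)_+$ is convex in $h$. Thus (D.1) and (7) give, for every $\theta$,

$$\langle\langle(\theta-\tilde h)_+\rangle\rangle\ge\langle(\theta-Mh_R)_+\rangle_c.\tag{D.2}$$

As $T$ goes from 0 to $\infty$, the average $\langle\min(Mh_R,T)\rangle_c$ increases continuously and strictly from 0 to $Mn$. It equals $n$ for exactly one value $T=B_T$. Let $h_T=\min(Mh_R,B_T)$.

For $\theta\le B_T$ we have $(\theta-h_T)_+=(\theta-Mh_R)_+$, and (D.2) applies. For $\theta\ge B_T$ we have $\langle(\theta-h_T)_+\rangle_c=\theta-n$, which cannot exceed $\langle\langle(\theta-\tilde h)_+\rangle\rangle$. In both cases

$$\langle\langle(\theta-\tilde h)_+\rangle\rangle\ge\langle(\theta-h_T)_+\rangle_c .$$

Since $\tilde h$ and $h_T$ have the same mean, the same inequality holds for the functions $(\,\cdot-\theta)_+$. The argument of appendix B.4 then gives (15).

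Finally, (D.1) and (8) give $B_{\min}\le MB_c(R)$. Equation (D.2) can be rewritten as

$$\langle\langle(\tilde h-\theta)_+\rangle\rangle\ge\langle(Mh_R-\theta)_+\rangle_c-(M-1)n .$$

With (6), this yields

$$B_s\ge MB_{c,s}-\frac{(M-1)\bar B}{s},$$

where $B_{c,s}$ is the right-hand side of (10). Inserting (4) in these two bounds gives (16).
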